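\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\lowups}{\underline{\upsilon}}

\begin{document}
\thispagestyle{empty}
\title[When Batson's conjecture is true]{When Batson's conjecture is true.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Batson's conjecture is correct to within a factor of $2+o(1)$ for almost every torus knot $T_{p,q}$, whose smooth non-orientable $4$-ball genus therefore has order $\log q\log\log q$. We also show that it is exactly correct for every torus knot, even in the locally flat category, among surfaces meeting a slice disc for the braid axis at most once.
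\end{abstract}

\maketitle

Kronheimer and Mrowka \cite{km} computed the smooth slice genus of every torus knot. Batson \cite{batson} predicted the non-orientable answer, and Lobb \cite{lobb} found that the prediction is too large by one for $T_{9,4}$. We ask how much of it survives. We obtain the order of magnitude of the genus for almost all torus knots, and a geometric feature that every counterexample must have. This falls short of computing the genus, and it does not decide whether the error in Batson's prediction is bounded.

\section*{The conjecture.}

Take coprime integers $p>q\geq2$, and regard $T_{p,q}$ as a closed $q$-strand braid on the Heegaard torus, with axis $C$. A \emph{pinch} is the band move along a band in that torus joining two neighbouring strands. Pinching until an unknot first appears, and then adding a disc, produces Batson's surface $F_{p,q}\subset B^4$. Write $\vartheta=\vartheta(p,q)=b_1(F_{p,q})$. Write $\gamma_4(K)$ for the least first Betti number of a smooth non-orientable surface in $B^4$ bounded by $K$. All surfaces are connected. The conjecture was that $\gamma_4(T_{p,q})=\vartheta$.

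It holds for $T_{2k,2k-1}$ \cite{batson} and for the families of Jabuka and Van Cott \cite{jvc}. Further counterexamples and computations appear in \cite{longo,bkst,sinha,jo}. Sabloff \cite{sabloff} proved that $F_{p,q}$ is minimal among smooth surfaces with its normal Euler number, and Himeno \cite{himeno} proved that no fewer than $\vartheta$ band moves can unknot $T_{p,q}$.

\section*{What is true.}

Our first result puts no restriction on the surface. Set $\ell(q)=\log q\,\log\log q$.

\begin{theorem}\label{typical}
There is an absolute constant $c$ with the following property. Let $q\geq16$ and $1\leq t\leq\log q$. For all but a proportion at most $c/t$ of the residue classes modulo $2q$ that are prime to $q$, every $p>q$ in the class satisfies
\[
\frac{2}{\pi^2}\ell(q)-t\log q\;\leq\;\gamma_4(T_{p,q})\;\leq\;\vartheta(p,q)\;\leq\;\frac{4}{\pi^2}\ell(q)+t\log q .
\]
\end{theorem}

Taking $t=\sqrt{\log\log q}$ gives $\gamma_4\geq(\frac12-o(1))\vartheta$ for a proportion of torus knots tending to $1$ as $q\to\infty$. The proof evaluates the bound of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss2}, which Jabuka and Van Cott computed recursively, in a form to which the statistics of continued fractions apply.

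The second result applies to every torus knot. An \emph{axis disc} is a locally flat disc in $B^4$, possibly knotted, with boundary $C$. We say that $F$ meets it transversely if $F$ meets some normal bundle of the disc in fibres.

\begin{theorem}\label{axis}
Let $F\subset B^4$ be a locally flat surface bounded by $T_{p,q}$, meeting some axis disc transversely in $n$ points. Then
\[
b_1(F)\geq\vartheta(p,q)-2\lfloor n/2\rfloor .
\]
In particular, $F_{p,q}$ is minimal among locally flat surfaces that meet some axis disc at most once.
\end{theorem}

So every counterexample crosses every axis disc at least twice. This is a real restriction, since Feller and Golla \cite{fg} showed that $\gamma_4(T_{2k,2k-1})$ drops in the locally flat category for all $k\geq5$. They also showed that the closure of $\sigma_1\cdots\sigma_{2k-1}$ in $S^1\times S^2$ bounds no locally flat M\"obius band in $S^1\times B^3$ when $k$ is not a square, and expected the restriction on $k$ to be unnecessary. Our proof confirms this for $k\geq 2$, and shows that the least first Betti number is exactly $k$.

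The closest earlier work is that of Levine, Ruberman and Strle \cite{lrs} on surfaces in homology cobordisms of lens spaces. For smooth surfaces and discs with $q$ even, Theorem~\ref{axis} can be deduced from their result. They also used twisted signatures, with characters of finite order, as topological obstructions. We twist the double branched cover studied in \cite{fg} by characters of infinite order.

The third result evaluates the involutive bound of Binns, Kang, Simone and Tru\"ol \cite{bkst}, who treated the case $n=1$ of its second statement.

\begin{theorem}\label{involutive}
If $q$ is even then $\gamma_4(T_{p,q})+\gamma_4(T_{p+q,q})\geq\vartheta(p,q)-2$. If $p/q=[c_0;c_1,\dots,c_n]$ with $n$ and $c_0$ odd and $c_1,\dots,c_n$ even, then $\vartheta=\frac12(c_1+c_3+\dots+c_n)$ and $\vartheta-1\leq\gamma_4(T_{p,q})\leq\vartheta$.
\end{theorem}

\section*{The pinch number.}

Run the Euclidean algorithm
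\[
r_{-1}=p,\qquad r_0=q,\qquad r_{i-1}=c_ir_i+r_{i+1},\qquad r_n=1,\qquad r_{n+1}=0 .
\]
Then $p/q=[c_0;c_1,\dots,c_n]$, with $c_n\geq2$ and $n=O(\log q)$. The convergents are the vectors $u_{-2}=(0,1)$, $u_{-1}=(1,0)$ and $u_i=c_iu_{i-1}+u_{i-2}$, ending with $u_n=(p,q)$. Since $r_i=|\det(u_n,u_{i-1})|$, the remainder $r_i$ is odd exactly when $u_{i-1}\not\equiv u_n\pmod 2$. Put
\[
A=\sum_{\substack{0\leq i\leq n\\ r_i\text{ odd}}}c_i .
\]

\begin{lemma}\label{pinch}
If $q$ is even then $A=2\vartheta$. If $q$ is odd then the pinches end at $T_{k,1}$ for some $k\in\{c_0,c_0+1\}$, and $A=2\vartheta+k$. Hence $\vartheta$ depends only on $q$ and on $p$ modulo $q$. Replacing $p$ by an integer $mq-p>q$ preserves $\vartheta$ and replaces $k$ by $m-k$.
\end{lemma}

\begin{proof}
By Batson's formula \cite{batson}, proved in \cite[Lemma 2.1]{jvc}, a pinch replaces $u_n$ by $u_n-2u_{n-1}$. In other words it lowers $c_n$ by $2$.

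For any finite sequence of non-negative integers, define the $u_i$ by the recursion above, and let $A$ be the sum of the $c_i$ for which $u_{i-1}\not\equiv u_n\pmod2$. Lowering $c_n$ by $2$ fixes $u_n$ modulo $2$, so it lowers $A$ by $2$. We then restore the normal form of the sequence by two moves, neither of which changes the final vector or $A$.

If the sequence ends $c_{n-1},1$, replace these entries by $c_{n-1}+1$. Both were counted in $A$, because $u_n=u_{n-1}+u_{n-2}$. If it ends $c_{n-1},0$, delete these entries. Here $c_{n-1}$ was not counted, because $u_n=u_{n-2}$.

A sequence in normal form with at least two entries describes a non-trivial knot. So the process stops either at the empty sequence, with vector $(1,0)$ and $A=0$, or at a single entry $k\in\{c_0,c_0+1\}$, with vector $(k,1)$ and $A=k$. The parity of $q$ decides which. In both cases
\begin{equation}\label{theta}
\vartheta=\Big\lfloor\,\frac12\sum_{i\geq1,\ r_i\text{ odd}}c_i\Big\rfloor ,
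\end{equation}
which does not involve $c_0$.

For $q>2$, the vector $u_{n-1}$ is the unique $u=(x,y)$ with $\det(u_n,u)=\pm1$ and $0<y\leq q/2$. So the reflection $(x,y)\mapsto(my-x,y)$ commutes with pinching. For $q=2$ we have $\vartheta=1$ for all $p$. This gives the last statement.
\end{proof}

Let $\upsilon=\Upsilon(1)$ and $\sigma$ be normalised to take the values $-1$ and $-2$ on $T_{3,2}$. We have $\upsilon(T_{b+1,b})=-\lfloor b^2/4\rfloor$ by \cite{oss1}. The recursion of Feller and Krcatovich \cite{fk} then says that
\begin{equation}\label{fk}
\upsilon(T_{a+b,b})=\upsilon(T_{a,b})-\lfloor b^2/4\rfloor
\end{equation}
for all coprime $a,b\geq1$. The sum $\sum c_ir_i^2=\sum r_i(r_{i-1}-r_{i+1})$ telescopes to $pq$, so
\begin{equation}\label{ups}
\upsilon(T_{p,q})=-\sum_{i=0}^n c_i\lfloor r_i^2/4\rfloor=\frac{A-pq}{4}.
\end{equation}
With Lemma~\ref{pinch}, this is a form of the sharpness observed by Sabloff.

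\section*{Almost every torus knot.}

Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $\saw x=0$ for $x\in\Z$. This function is odd and satisfies $\saw{2x}=\saw x+\saw{x+\frac12}$. The Dedekind sum is $s(a,b)=\sum_{i\bmod b}\saw{i/b}\saw{ai/b}$. Put
\[
H=\sum_{0<i<q/2}\saw{\tfrac p2-\tfrac{pi}{q}},
\]
which depends only on $q$ and on $p$ modulo $2q$. Formulas for the signature like the one in the next proof go back to Hirzebruch and Zagier \cite{hz}.

\begin{lemma}\label{half}
For every torus knot, $\gamma_4(T_{p,q})\geq\frac12\vartheta+2H-\frac12$. Moreover $H$ is a linear combination, with bounded coefficients, of $s(p,q)$ and $s(p,q/2)$ if $q$ is even, and of $s(p,q)$, $s(2p,q)$ and $s(\bar2p,q)$ if $q$ is odd. Here $\bar2$ is the inverse of $2$ modulo $q$.
\end{lemma}

\begin{proof}
The lattice point formula for the signature \cite{glm} reads
\[
\sigma(T_{p,q})=-(p-1)(q-1)+4\,\#\{i,j\geq1:\ i/q+j/p<1/2\}.
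\]
For $0<i<q/2$ the number $p/2-pi/q$ is not an integer, so the count is
\[
\sum_{0<i<q/2}\Big\lfloor\frac p2-\frac{pi}q\Big\rfloor=\sum_{0<i<q/2}\Big(\frac{p-1}2-\frac{pi}q\Big)-H .
\]
The last sum is $(p-2)(q-2)/8$ for even $q$, and $(p-1)(q-1)/4-p(q^2-1)/8q$ for odd $q$. So $\sigma=-pq/2+1-4H$ in the first case and $\sigma=-pq/2+p/2q-4H$ in the second. By \eqref{ups} and Lemma~\ref{pinch},
\begin{equation}\label{oss}
\upsilon-\frac\sigma2=\frac\vartheta2+2H+
\begin{cases}-\frac12&\text{if $q$ is even,}\\ \frac14(k-p/q)&\text{if $q$ is odd.}\end{cases}
\end{equation}
Now $|k-p/q|<1$, and $\gamma_4\geq|\upsilon-\sigma/2|$ by \cite[Theorem 1.2]{oss2}. This proves the inequality.

Write $h(a)=\sum_{0<i<q/2}\saw{ai/q}$. If $p$ is even then $H=-h(p)$. If $p$ is odd then $H=h(p)-h(2p)$, where $h(2p)=0$ when $q$ is even. The odd function $\saw{2x}-2\saw x$ equals $\frac12$ on $(0,\frac12)$ and vanishes at $0$ and $\frac12$. So for $a$ prime to $q$,
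\[
h(a)=\sum_{i\bmod q}\saw{ai/q}\saw{2i/q}-2s(a,q).
\]
For odd $q$ the sum here is $s(\bar2a,q)$. For even $q$, combining the terms $i$ and $i+q/2$ shows that it is $s(a,q/2)$.
\end{proof}

It remains to estimate \eqref{theta}, which involves only some of the partial quotients. For a rational number $\xi$, let $S(\xi)$ be the sum of its partial quotients other than the integer part. Define
\[
f(\eta)=\begin{cases}2\eta&\text{if $q$ is even,}\\ \eta/2&\text{if $p$ is even,}\\ (\eta-1)/2&\text{if $p$ and $q$ are odd.}\end{cases}
\]
Modulo $1$, the number $f(p/q)$ is $p/(q/2)$ for even $q$ and $\bar2p/q$ for odd $q$.

\begin{lemma}\label{thirds}
We have $\vartheta(p,q)=\frac23S(p/q)-\frac13S(f(p/q))+O(\log q)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
For rationals $\eta=a/b\neq\xi$, with $\eta$ in lowest terms, put $Q_\xi(\eta)=1/(b^2|\xi-\eta|)$. We use two classical facts \cite[Chapter X]{hw}. If $Q_\xi(\eta)>2$ then $\eta$ is a convergent of $\xi$. If $\eta$ is the convergent just before the partial quotient $c_i$, with $i\geq1$, then $c_i\leq Q_\xi(\eta)\leq c_i+2$.

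Suppose $\xi$ has denominator at most $q$, and fix $M\in[2,8]$ and any set $E$ of rationals. It follows that the sum of the $c_i$ which follow convergents in $E$ equals
\begin{equation}\label{quality}
\sum_{\eta\in E,\ Q_\xi(\eta)>M}Q_\xi(\eta)+O(\log q).
\end{equation}

Take $\xi=p/q$. Call $\eta=a/b$ \emph{even} if $(a,b)\equiv(p,q)\pmod2$, and \emph{odd} otherwise. Let $S_{\rm e}$ and $S_{\rm o}$ be the sums of the $c_i$, $i\geq1$, which follow even and odd convergents respectively. Then $S(\xi)=S_{\rm e}+S_{\rm o}$, and $\vartheta=\lfloor S_{\rm o}/2\rfloor$ by \eqref{theta}.

When $f(\eta)=2\eta$, the denominator of $f(\eta)$ is $b/2$ for even $\eta$ and $b$ for odd $\eta$. In the other two cases it is $b$ for even $\eta$ and $2b$ for odd $\eta$. So in every case
\[
Q_{f(\xi)}(f(\eta))=\begin{cases}2Q_\xi(\eta)&\text{if $\eta$ is even,}\\ \frac12Q_\xi(\eta)&\text{if $\eta$ is odd.}\end{cases}
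\]
The map $f$ permutes $\Q$. Apply \eqref{quality} to $f(\xi)$ with $M=4$, and to $\xi$ with $M=2$ for even $\eta$ and $M=8$ for odd $\eta$. This gives $S(f(\xi))=2S_{\rm e}+\frac12S_{\rm o}+O(\log q)$. Now solve for $S_{\rm o}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
We use two estimates of Aistleitner, Borda and Hauke \cite{abh}, the first of which sharpens a law of large numbers of Rukavishnikova \cite{ruk}. For $N\geq3$ and $0<t\leq\log N$, all but a proportion $O(1/t)$ of the units $a$ modulo $N$ satisfy
\[
\Big|S(a/N)-\frac{12}{\pi^2}\ell(N)\Big|\leq t\log N
\qquad\text{and}\qquad |s(a,N)|\leq t\log N .
\]
The implied constant is absolute.

Let $p$ run over the classes modulo $2q$ that are prime to $q$. Each fraction in Lemma~\ref{thirds} and each Dedekind sum in Lemma~\ref{half} has denominator $q$ or $q/2$, and its numerator takes each unit value equally often. Also $\ell(q/2)=\ell(q)+O(\log q)$. So outside a proportion $O(1/t)$ of the classes,
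\[
\vartheta=\Big(\frac23-\frac13\Big)\frac{12}{\pi^2}\ell(q)+O(t\log q),\qquad H=O(t\log q).
\]
Apply Lemma~\ref{half}, and divide $t$ by a large absolute constant. For bounded $t$ the theorem is vacuous once $c$ is large.
\end{proof}

\section*{Surfaces which avoid the axis.}

The twisted signatures will be governed by the function
\[
W(\theta)=\sum_{0<j<q/2}\Big(\saw{\theta+\tfrac{pj}q}-\saw{\theta-\tfrac{pj}q}\Big),\qquad\theta\in\mathbb{R}\setminus\tfrac1q\Z .
\]
It is locally constant, has period $1$ and mean $0$, and changes sign when $p$ is replaced by $-p$ modulo $q$. For $0<j<q/2$ it jumps by $+1$ at $pj/q$ and by $-1$ at $-pj/q$. It has no other jumps modulo $1$.

\begin{lemma}\label{osc}
We have $\max W-\min W=\vartheta$ for odd $q$, and $\max W-\min W\geq\vartheta-1$ for even $q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the semigroup generated by $p$ and $q$, let $g=(p-1)(q-1)/2$, and put
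\begin{equation}\label{G}
G(m)=2\,\#\big(\Gamma\cap[0,m)\big)-m+g,\qquad m\in\Z .
\end{equation}
Then $\upsilon(T_{p,q})=-\min G$; see \cite{oss1,bl}. An integer congruent to $ap$ modulo $q$, with $0\leq a<q$, lies in $\Gamma$ exactly when it is at least $ap$.

Set $b=\lfloor q/2\rfloor$, and let $I$ be the set of the $q$ integers in $(bp-q,bp]$. We have
\[
G(m+q)-G(m)=2\,\#\{0\leq a<q:\ ap<m+q\}-q .
\]
This is at most $0$ for $m\leq bp-q$ and positive otherwise, so $G$ attains its minimum on $I$. On $I$ we have $\#(\Gamma\cap[0,m))=\sum_{a=0}^{b-1}\lceil(m-ap)/q\rceil$. As $m$ runs over $I$, the term $\lceil(m-ap)/q\rceil$ has mean $(b-a)p/q$. So the mean of $G$ on $I$ is
\[
\frac{b(b+1)p}{q}-bp+\frac{p(q-1)}2=\begin{cases}pq/4&\text{if $q$ is even,}\\ pq/4-p/4q&\text{if $q$ is odd.}\end{cases}
\]

Put $\theta_m=(m-bp-\frac12)/q$. For $m\in I$, these points represent the $q$ intervals modulo $1$ on which $W$ is constant. Suppose that $m$ and $m+1$ lie in $I$, with $m\equiv ap\pmod q$ and $0\leq a<q$. Then $a\neq b$, and $G(m+1)-G(m)$ is $+1$ if $a<b$ and $-1$ if $a>b$. This is the negative of the jump of $W$ at $(m-bp)/q\equiv(a-b)p/q$, with one exception. If $q$ is even and $a=0$, so that $m=bp-q/2$, then $W$ does not jump.

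Since $W$ has mean $0$, we conclude that on $I$
\[
G(m)+W(\theta_m)=\begin{cases}pq/4\pm\frac12&\text{if $q$ is even,}\\ pq/4-p/4q&\text{if $q$ is odd.}\end{cases}
\]
By \eqref{ups} and Lemma~\ref{pinch}, this gives $\max W\geq\frac12(\vartheta-1)$ for even $q$, and $\max W=\frac12\vartheta+\frac14(k-p/q)$ for odd $q$. Now replace $p$ by an integer greater than $q$ and congruent to $-p$ modulo $q$. This preserves $\vartheta$ and changes the signs of $W$ and of $k-p/q$. Adding the two estimates finishes the proof.
\end{proof}

Let $\zeta=e^{2\pi ip/q}$. View $S^1\times S^2$ as the mapping torus of the rotation $z\mapsto\zeta z$ of the Riemann sphere. Let $L\subset S^1\times S^2$ be the link swept out by the $q$th roots of unity, together with the point $\infty$ if $q$ is odd.

\begin{proposition}\label{circle}
Let $X$ be a compact oriented topological $4$-manifold with boundary $S^1\times S^2$, such that the inclusion of $S^1\times\{\mathrm{pt}\}$ is an isomorphism on integral homology. If $F'\subset X$ is a locally flat surface with boundary $L$, then $-\chi(F')\geq\max W-\min W$.
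\end{proposition}

\begin{proof}
The surface $F'$ has a normal bundle \cite[Section 9.3]{fq}. Since $H^2(X;\Z/2)=0$, there is a double cover $Z\to X$ branched along $F'$. Its boundary $M$ is the mapping torus of a lift of the rotation to the compact Riemann surface $\Sigma$ of $w^2=z^q-1$. That is, the monodromy is
\[
\varphi(z,w)=(\zeta z,\pm w)
\]
for one choice of sign. The fibration $M\to S^1$ extends over $Z$, through $X$. For a transcendental number $\omega=e^{2\pi i\theta}$ of modulus one, let $\C_\omega$ be the resulting local system, and let $\sigma_\omega$ denote the signature with these coefficients.

\smallskip
\emph{Step 1: $|\sigma_\omega(Z)|\leq-\chi(F')$.} First take twisted coefficients in the field $\F_2(t)$. Since $X$ is a homology circle, $t-1$ acts invertibly on the finitely generated $\F_2[t^{\pm1}]$-modules $H_i(X;\F_2[t^{\pm1}])$ for $i>0$. These modules are therefore torsion, as is $H_0$, and so $X$ is acyclic over $\F_2(t)$.

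The surface $F'$ has the homotopy type of a graph and maps non-trivially to $H_1(X)$. So its homology is concentrated in degree $1$. By the Thom isomorphism, the homology of the exterior of $F'$ is concentrated in degree $2$. By the Gysin sequence, the same holds for the double cover of the exterior. Gluing the disc bundle back in gives $H_0(Z)=H_1(Z)=0$. The mapping torus $M$ is acyclic, so duality gives $H_3(Z)=H_4(Z)=0$.

The chain complex of $Z$ over $\Z[t^{\pm1}]$ is homotopy equivalent to a finite free one. Its Betti numbers over $\Q(t)$ are thus at most those over $\F_2(t)$. Since $\omega$ is transcendental, $H_*(Z;\C_\omega)$ is concentrated in degree $2$. Its dimension is $\chi(Z)=2\chi(X)-\chi(F')=-\chi(F')$.

\smallskip
\emph{Step 2: the dependence on $\omega$.} What follows is a case of Neumann's computation for mapping tori \cite{neumann}. Choose $N\geq1$ with $\varphi^N=1$. Let $P$ be a sphere with $N+1$ holes, mapped to $S^1$ with degree $1$ on $N$ of its boundary circles and degree $-N$ on the last. Pull back $M\to S^1$ to a $\Sigma$-bundle $E\to P$. The boundary of $E$ consists of $N$ equally oriented copies of $M$ and one copy of $\Sigma\times S^1$.

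Close $E$ up with $N$ copies of $Z$ and the product of a handlebody with $S^1$. The last piece is $\C_\omega$-acyclic. The twisted signature of the resulting closed manifold does not depend on $\omega$, because it is a bordism invariant and $\Omega_4^{\rm TOP}(S^1)=\Omega_4^{\rm TOP}$. By Novikov additivity, $N\sigma_\omega(Z)\pm\sigma_\omega(E)$ does not depend on $\omega$.

We have $H^2(E;\C_\omega)=H^1(P;H^1(\Sigma;\C)\otimes\C_\omega)$, and the form on it is the product of the cup products of $P$ and $\Sigma$ \cite{meyer}. The holomorphic forms $z^{j-1}dz/w$, for $0<j<q/2$, and their conjugates form an orthogonal basis of $H^1(\Sigma;\C)$. The Hermitian form $i\int\alpha\wedge\bar\beta$ is positive on the former and negative on the latter. They are eigenvectors of $\varphi$, with eigenvalues $\pm\zeta^j$ and $\pm\zeta^{-j}$ respectively, the sign being that in the definition of $\varphi$.

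Now consider a unitary local system of rank one on a holed sphere, with boundary holonomies $e^{2\pi i\mu_s}\neq1$. By \cite[Corollary 2.21]{dm}, the form on its first cohomology has signature $2\sum_s\saw{\mu_s}$, up to an overall sign convention. All our local systems have holonomy $\omega^{-N}$ on the last boundary circle, so those terms cancel in conjugate pairs. The other terms give $\sigma_\omega(E)=\pm2N\,W(\theta+\delta)$, where $\delta\in\{0,\frac12\}$ records the sign in $\varphi$. Hence
\[
\sigma_\omega(Z)=\text{constant}\pm2W(\theta+\delta),
\]
with a sign independent of $\theta$. Transcendental numbers are dense in the circle, so we may choose two of them at which $W$ is largest and smallest. Step 1 then gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axis}]
Let $D$ be the axis disc. The linking number of $C$ with $T_{p,q}$ is $q$, so $n\equiv q\pmod2$. Tubing $F$ along an arc in $D$ removes two intersection points and raises $b_1(F)$ by $2$. We may therefore assume that $n\leq1$.

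Let $X$ be the exterior of $D$. By Alexander duality it satisfies the hypothesis of Proposition~\ref{circle}. Its boundary is $0$-surgery on $C$, and $F'=F\cap X$ has boundary $L$. If $q$ is even then $-\chi(F')=b_1(F)-1$. If $q$ is odd then $-\chi(F')=b_1(F)$. In both cases Proposition~\ref{circle} and Lemma~\ref{osc} give $b_1(F)\geq\vartheta$.

Finally, the pinches take place in the solid torus complementary to $C$. They end at a meridian of this solid torus when $q$ is even, and at a curve isotopic to its core when $q$ is odd. So $F_{p,q}$ misses an axis disc in the first case and meets one once in the second.
\end{proof}

For the knot considered by Feller and Golla, take $q=2k$ and $p=q+1$, so that $\vartheta=k$. Proposition~\ref{circle} with $X=S^1\times B^3$ gives $b_1\geq k$, and the pinches realize this value.

\section*{The involutive bound.}

Let $\mathit{HFK}'(K)$ be the unoriented knot Floer homology of \cite{oss2}, a graded module over $\F_2[U]$. Let $\lowups(K)$ be the lower involutive upsilon invariant of Hogancamp and Livingston \cite{hl} at $t=1$. Equivalently, it is the largest grading of a non-torsion class in $\mathit{HFK}'(K)$ fixed by the conjugation involution. It is proved in \cite{bkst} that
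\begin{equation}\label{bkst}
\upsilon(K)-\lowups(K)\leq\gamma_4(K)+1 .
\end{equation}

For a torus knot the chain complex is a staircase \cite{os}, which can be read from the function $G$ of \eqref{G}. It has a generator in grading $-G(m)$ for each local minimum $m$ of $G$, and one in grading $1-G(m)$ for each local maximum. The boundary of a maximum is the sum of the two adjacent minima, each multiplied by the appropriate power of $U$. The involution is the reflection $m\mapsto2g-m$ \cite[Section 7]{hm}.

So the homology in grading $r$ has a basis indexed by the maximal intervals in $\{G\leq-r\}$. A class is non-torsion when it involves an odd number of them. Such a class can be invariant exactly when one of the intervals contains $g$. Therefore
\[
\lowups(T_{p,q})=-G(g)=-2V(p,q),\qquad\text{where }V(p,q)=\#\big(\Gamma\cap[0,g)\big).
\]

\begin{proof}[Proof of Theorem~\ref{involutive}]
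For any coprime $p,q\geq1$, put $J(p,q)=\upsilon(T_{p,q})+2V(p,q)$. This is symmetric, it vanishes when $p$ or $q$ is $1$, and $\gamma_4(T_{p,q})\geq J(p,q)-1$ by \eqref{bkst}.

The condition $ip+jq<g$ is equivalent to $(2i+1)p+(2j+1)q\leq pq$. Setting $z=q-2i-1$ gives
\[
V(p,q)=\sum_{\substack{0<z<q\\ z\not\equiv q\ (2)}}\Big\lfloor\frac{pz}{2q}+\frac12\Big\rfloor .
\]
Adding $2q$ to $p$ raises this by $\sum z=\lfloor q^2/4\rfloor$. So \eqref{fk} shows that
\begin{equation}\label{period}
J(p+2q,q)=J(p,q).
\end{equation}

Suppose now that $q$ is even and $p>q$. Use $\lfloor x\rfloor+\lfloor x+\frac12\rfloor=\lfloor2x\rfloor$, and pair $z$ with $q-z$, to get
\[
V(p,q)+V(p+q,q)=\sum_{\substack{0<z<q\\ z\text{ odd}}}\Big(\Big\lfloor\frac{pz}q\Big\rfloor+\frac{z+1}2\Big)=\frac{pq}4+\frac{q^2}8 .
\]
By \eqref{ups} and Lemma~\ref{pinch}, the two values of $\upsilon$ add up to $\vartheta-pq/2-q^2/4$. Hence
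\[
J(p,q)+J(p+q,q)=\vartheta(p,q),
\]
which proves the first statement.

In the situation of the second statement, $r_{i-1}\equiv r_{i+1}\pmod2$ for $1\leq i\leq n$. So for $i\geq0$, the remainder $r_i$ is odd exactly when $i$ is odd. Thus $q$ is even, and Lemma~\ref{pinch} gives the stated value of $\vartheta$. Every partial quotient of $(p+q)/q$ is even, so repeated use of \eqref{period} and of symmetry gives $J(p+q,q)=0$. Therefore $J(p,q)=\vartheta$.
\end{proof}

\section*{What is left.}

By \eqref{oss}, the factor of two in Theorem~\ref{typical} cannot be improved using $\upsilon-\sigma/2$. The simplest knots out of reach are the $T_{2q+1,q}$ with $q$ even, beginning with $T_{5,2}$ and Lobb's $T_{9,4}$. For these $\vartheta=q/2$, while $\upsilon-\sigma/2$ and $J$ both vanish. We do not know whether $\gamma_4$ is bounded on this family. If it is, then by Theorem~\ref{axis} the minimal surfaces must meet every axis disc in at least $q/2-O(1)$ points.

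\end{document}
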